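\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}

\title{Classical simulation of parallel quantum queries:\\ a counterexample from projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A quantum algorithm making $t$ queries to a string of $n$ bits can be simulated with $O_t(n^{1-1/(2t)})$ classical queries. Girish, Sinha, Tal and Wu conjectured that the exponent is governed by the number of rounds alone: $r$ rounds of $t$ parallel queries should cost $\widetilde O_{r,t}(n^{1-1/(2r)})$ classical queries. In particular, a non-adaptive quantum algorithm with a bounded number of queries should cost $\widetilde O(\sqrt n)$. We disprove this conjecture. For every $\alpha<44/87=1/2+1/174$ we construct a partial Boolean function which is computed with one-sided error by a single round of $O_\alpha(1)$ quantum queries, and whose randomized query complexity is at least $n^{\alpha}$. The proof rests on a bound for the probability that two sets of flags in the projective plane over $\mathbb F_p$ share a cycle after one of them has been moved by a random collineation. We obtain it by combining an ordering argument with the incidence theorem of Stevens and de Zeeuw.
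\end{abstract}

\section{Introduction}

Buhrman, Fortnow, Newman and R\"ohrig \cite{BFNR08} raised the question of how hard a problem can be for a classical computer if a quantum computer solves it by looking at the input a bounded number of times. The input is a string $x\in\{-1,1\}^n$. A classical query reveals one coordinate, and a quantum query applies the diagonal operator
\[
O_x e_j=x_je_j\,,\qquad 0\le j\le n\,,
\]
on $\mathbb C^{n+1}$, where $x_0=1$. A \emph{round of $t$ parallel queries} is an application of $O_x^{\otimes t}\otimes I$ on $(\mathbb C^{n+1})^{\otimes t}\otimes H$, with $H$ an auxiliary Hilbert space. An algorithm with $r$ rounds starts from a fixed unit vector, applies $r$ such rounds separated by fixed unitaries, and measures. Thus an algorithm with one round, also called non-adaptive, is given by a unit vector $\psi$ and an orthogonal projection $\Pi$. It accepts $x$ with probability
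\begin{equation}\label{accept}
a(x)=\big\Vert \Pi\,(O_x^{\otimes t}\otimes I)\,\psi\big\Vert^2\,.
\end{equation}

For a partial Boolean function $f$, let $R(f)$ be the number of queries which an adaptive randomized algorithm needs in order to compute $f$ with error at most $1/3$. Let $R(n,r,t)$ be the maximum of $R(f)$ over those $f$ on $n$ bits which $r$ rounds of $t$ parallel quantum queries compute with error at most $1/3$. The size of the quantum advantage is measured by the exponents
\[
\theta(r,t)=\limsup_{n\to\infty}\frac{\log R(n,r,t)}{\log n}
\qquad\text{and}\qquad
\theta(r)=\sup_{t\in\mathbb N}\theta(r,t)\,.
\]

We review what is known about them. De Beaudrap, Cleve and Watrous \cite{BCW02} found a problem with hidden linear structure which one round solves, and whose classical complexity is a power of $n$. Aaronson and Ambainis \cite{AA18} proved that the Forrelation problem, which needs one quantum query, needs $\Omega(\sqrt n/\log n)$ classical ones. Bansal and Sinha \cite{BS21}, and independently Sherstov, Storozhenko and Wu \cite{SSW23}, extended this to any fixed number of queries. Since the error can be reduced by running copies of an algorithm side by side, their results give
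\begin{equation}\label{lower}
\theta(r)\ge 1-\frac1{2r}\,.
\end{equation}
In the opposite direction, Bravyi, Gosset, Grier and Schaeffer \cite{BGGS21} showed that the acceptance probability of an algorithm with $q$ quantum queries can be estimated to within $\varepsilon$ by $O(q\varepsilon^{-1/q}n^{1-1/(2q)})$ classical queries. (A bound with this power of $n$ was stated in \cite{AA18}, but its proof had a gap; see \cite{AABDC21}.) Hence
\begin{equation}\label{upper}
\theta(r,t)\le 1-\frac1{2rt}\,.
\end{equation}

The estimate \eqref{lower} counts rounds, while \eqref{upper} counts queries. Girish, Sinha, Tal and Wu \cite{GSTW24} proved that the Fourier weights of an algorithm with $r$ rounds grow with $n$ no faster than those of a decision tree of depth about $n^{1-1/(2r)}$, whatever the fixed value of $t$. They conjectured that every algorithm with $r$ rounds of $t$ parallel queries can be simulated with
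\begin{equation}\label{conj}
\widetilde O_{r,t}\big(n^{1-\frac1{2r}}\big)
\end{equation}
classical queries, where $\widetilde O$ hides powers of $\log n$. This would give equality in \eqref{lower}, and in particular $\theta(1)=1/2$. We know of no earlier problem for one round of boundedly many queries whose classical complexity exceeds $\sqrt n$ by a power of $n$. The recent simulation theorems of \cite{BDST26,Tu26} concern most inputs under the uniform measure, and so do not bear on \eqref{conj}, which concerns every input.

Our main result, Theorem~\ref{main}, shows that the conjecture is false:
\begin{equation}\label{result}
\theta(1)\ge\frac{44}{87}>\frac12\,.
\end{equation}

The estimate at the heart of the proof resembles a scheme from a different subject. Defant, Frerick, Maestre and Sevilla-Peris \cite[Theorem~3.1]{DFMS12} (see also \cite{BDFMS17}) study the points at which the monomial expansion of every bounded holomorphic function on the infinite dimensional polydisc converges absolutely. They arrange the weights $\rho_j$ in decreasing order, charge each monomial to its last variable, and apply the Cauchy--Schwarz inequality to the other variables. The sum $\sum_{j_1\le\dots\le j_s}|c_{j_1\dots j_s}|\rho_{j_1}\cdots\rho_{j_s}$ is then at most
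\begin{equation}\label{scheme}
\sup_j\,\rho_j\Big(\sum_{j_1\le\dots\le j_{s-1}\le j}\rho_{j_1}^2\cdots\rho_{j_{s-1}}^2\Big)^{\frac12}
\ \cdot\ \sum_j\Big(\sum_{j_1\le\dots\le j_{s-1}\le j}|c_{j_1\dots j_{s-1}j}|^2\Big)^{\frac12}\,.
\end{equation}
The gain comes from the ordering. The other variables are confined to an initial segment, and the small weight of the last variable pays for the length of that segment.

In our problem the monomials which a classical algorithm can exploit come from cycles in a graph. We order the vertices by their degree in the set of queried edges, and charge each cycle to its last vertex. If that vertex has degree about $d$, its two neighbours lie in an initial segment whose length is proportional to $1/d$. The two factors cancel, as in the supremum in \eqref{scheme}. Where \cite{DFMS12} uses a hypercontractive inequality, we use an incidence theorem over prime fields. The outcome is Theorem~\ref{cycles}: if $Q$ and $Q'$ are sets of at most $m\le p^{8/5}$ flags in the projective plane over $\mathbb F_p$, and $g$ is a random collineation, then
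\[
\mathbb P\big(Q\cap gQ'\text{ contains a cycle}\big)\ll\frac{m^{29/11}\log p}{p^4}\,.
\]
There are about $p^3$ flags, and the right-hand side is small well beyond $m=p^{3/2}$.

The counterexample consists of many copies of one random labelling of the flags by signs. Each copy is moved by a hidden collineation and multiplied by random signs attached to the vertices. Only products along cycles survive the vertex signs, so a classical algorithm has to cover the same cycle in two copies. A quantum algorithm reads all hexagons in superposition and detects the hidden symmetry.

Several ingredients have predecessors. Hidden symmetries as a source of quantum advantage go back to Simon \cite{Si97}. Our measurement is a variant of the argument of Ettinger, H{\o}yer and Knill \cite{EHK04} for the hidden subgroup problem. Hiding edge labels behind vertex signs is familiar from the construction of Cai, F\"urer and Immerman \cite{CFI92}, and ordering vertices by degree in order to count short cycles from Chiba and Nishizeki \cite{CN85}. The first incidence theorem over prime fields is due to Bourgain, Katz and Tao \cite{BKT04}, and Zuckerman \cite{Zu07} used it to exploit the expansion of small sets in the same graph.

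\bigskip

We close the introduction with notation. We write $[k]=\{1,\dots,k\}$, and $x^W=\prod_{j\in W}x_j$ for a set $W$ of coordinates. The symbol $A\ll B$ means $A\le CB$ with an absolute constant $C$. The letter $p$ always denotes a sufficiently large prime.

The \emph{incidence graph} of the projective plane over $\mathbb F_p$ is the bipartite graph whose vertices are the points and the lines. Its edges are the \emph{flags}, that is, the incident pairs of a point and a line. We denote its vertex set by $V$ and its edge set by $F$. Every vertex has degree $p+1$, two distinct vertices have at most one common neighbour, and
\[
p^3\le |F|=(p^2+p+1)(p+1)\le 3p^3\,.
\]
A set $Q\subseteq F$ is viewed as a subgraph, with degrees $\deg_Q v$. A \emph{hexagon} is a cycle of length six, and $T$ is the set of hexagons. A \emph{wedge} is an ordered triple $(u,v,u')$ of vertices such that $u\ne u'$ are both adjacent to $v$. We call $v$ its centre and $u,u'$ its ends. Wedges are of two types, according to whether the centre is a point or a line. The group $G=\mathrm{PGL}_3(\mathbb F_p)$ has order less than $p^8$. It acts transitively on $F$, and also on the wedges of each type, of which there are $p|F|\ge p^4$.

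\section{Cycles in incidence graphs}

Two sets of $m$ flags in random relative position have about $m^2/p^3$ flags in common. Common flags therefore appear when $m$ reaches $p^{3/2}$. The purpose of this section is to show that common cycles appear only later.

\begin{theorem}\label{cycles}
Let $1\le m\le p^{8/5}$, and let $Q,Q'\subseteq F$ have at most $m$ elements each. If $g$ is uniformly distributed in $G$, then
\[
\mathbb P\big(Q\cap gQ'\text{ contains a cycle}\big)\ll\frac{m^{29/11}\log p}{p^4}\,.
\]
\end{theorem}

We use the following theorem of Stevens and de Zeeuw \cite[Theorem~3]{SdZ17}. There is an absolute constant $c>0$ such that, for a set $A$ of points and a set $B$ of lines in the affine plane $\mathbb F_p^2$ with
\[
|A|^{7/8}<|B|<|A|^{8/7}\qquad\text{and}\qquad |A|^{-2}|B|^{13}\le c\,p^{15}\,,
\]
the number of incidences satisfies
\begin{equation}\label{sdz}
I(A,B)\ll\big(|A|\,|B|\big)^{11/15}\,.
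\end{equation}
We first put it in the standard form of a bound for rich lines.

\begin{lemma}\label{rich}
There is an absolute constant $C_0\ge1$ with the following property. Let $A\subseteq V$ consist only of points or only of lines, and let $|A|\le a\le p^{12/11}$. For $b\ge C_0$, the number of vertices with at least $b$ neighbours in $A$ is
\[
\ll a^{11/4}\,b^{-15/4}+a\,b^{-1}\,.
\]
\end{lemma}

\begin{proof}
By duality we may assume that $A$ consists of points. We claim that, for an absolute constant $C_1\geq 1$ and every set $B$ of lines,
\begin{equation}\label{general}
I(A,B)\le C_1\Big(\big(|A|\,|B|\big)^{11/15}+|A|+|B|\Big)\,.
\end{equation}
The projective plane is covered by three affine charts, and the line at infinity of a chart contains no point of that chart. It is therefore enough to treat points and lines of $\mathbb F_p^2$.

Two lines meet at most once, so the Cauchy--Schwarz inequality gives $I(A,B)\le |A|+|A|^{1/2}|B|$. If $|B|\le|A|^{7/8}$, the last term is at most $(|A||B|)^{11/15}$. The case $|A|\le |B|^{7/8}$ is symmetric. In the remaining range,
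\[
|A|^{-2}|B|^{13}<|A|^{90/7}\le p^{1080/77}\,.
\]
Since $1080/77<15$ and $p$ is large, \eqref{sdz} applies. This proves \eqref{general}.

Now put $C_0=2C_1$, and let $B$ be the set of lines containing at least $b\geq C_0$ points of $A$. Then $b|B|\le I(A,B)$, and the term $C_1|B|$ in \eqref{general} can be absorbed on the left. We get $b|B|\ll(a|B|)^{11/15}+a$, and solving for $|B|$ gives the assertion.
\end{proof}

Fix one of the two types of wedges. For $Q\subseteq F$, $d\ge1$ and $j\in\{0,1,2\}$, let $N_j(Q,d)$ be the number of wedges $(u,v,u')$ of this type such that
\begin{itemize}
\item both edges belong to $Q$,
\item $\deg_Qv<2d$, and
\item the first $j$ of the two ends $u,u'$ have degree at least $d$ in $Q$.
\end{itemize}
By symmetry, the number does not change if ``first'' is replaced by ``last''. The next lemma is analogous to \eqref{scheme}. What matters is that its bounds for the products $N_jN_{2-j}$ do not depend on $d$.

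\begin{lemma}\label{wedges}
Let $1\le m\le p^{8/5}$, $|Q|\le m$ and $\delta=m^{7/22}$. For every $d\ge1$,
\[
N_0(Q,d)\le 2md\,,\qquad N_1(Q,d)\ll m\delta\,,\qquad N_2(Q,d)\ll\frac{m\delta^2}{d}\,.
\]
\end{lemma}

\begin{proof}
All sums below run over the vertices $v$ which lie in the class of the centres and satisfy $\deg_Qv<2d$. Each edge has exactly one endpoint in each class. Hence $\sum_v\deg_Qv\le m$, and
\begin{equation}\label{n0}
N_0\le\sum_v(\deg_Qv)^2\le 2md\,.
\end{equation}
Let $A$ be the set of vertices in the other class whose degree in $Q$ is at least $d$. This is an initial segment in the ordering by decreasing degree, and
\[
|A|\le a:=m/d\,.
\]
Write $\beta(v)$ for the number of edges of $Q$ joining $v$ to $A$. Then
\[
N_2=\sum_v\beta(v)\big(\beta(v)-1\big)\,,\qquad N_1=\sum_v\beta(v)\big(\deg_Qv-1\big)\,.
\]

We estimate $N_2$ in three ranges of $d$. If $d\le\delta$, then $N_2\le N_0\le2md\le 2m\delta^2/d$. If $d\ge m^{4/11}$, we use that a wedge is determined by its ends, so that
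\[
N_2\le a^2\le a\,m^{7/11}=m\delta^2/d\,.
\]
Suppose finally that $\delta<d<m^{4/11}$. Then $a<m^{15/22}\le p^{12/11}$, so Lemma~\ref{rich} applies to $A$. Put $b_0=C_0\delta^2/d$. Since $d<m^{4/11}\le\delta^2$, we have $b_0\ge C_0$. The vertices with $\beta(v)<b_0$ contribute at most
\[
b_0\sum_v\beta(v)\le b_0m=C_0\,m\delta^2/d\,.
\]
Every other vertex satisfies $b\le\beta(v)<2b$ for one of the numbers $b=2^ib_0<2d$ with $i\geq 0$. By Lemma~\ref{rich} these vertices contribute
\[
\ll\sum_b b^2\big(a^{11/4}b^{-15/4}+ab^{-1}\big)\ll a^{11/4}b_0^{-7/4}+ad\,.
\]
Here
\[
a^{11/4}b_0^{-7/4}\le a\big(ad/\delta^2\big)^{7/4}=a\big(m^{4/11}\big)^{7/4}=a\delta^2\,,
\]
and $ad\le a\delta^2$. Thus $N_2\ll a\delta^2=m\delta^2/d$ in this range too.

It remains to bound $N_1$. The vertices with $\beta(v)=1$ contribute at most $m$. If $\beta(v)\ge2$, then $\beta(v)^2\le2\beta(v)(\beta(v)-1)$. The Cauchy--Schwarz inequality and \eqref{n0} therefore give
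\[
N_1\le m+(2N_2)^{\frac12}\Big(\sum_v(\deg_Qv)^2\Big)^{\frac12}
\ll m+\Big(\frac{m\delta^2}{d}\Big)^{\frac12}(md)^{\frac12}\ll m\delta\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycles}]
Suppose that $Q\cap gQ'$ contains a cycle. Give each vertex of the cycle the weight
\[
w(v)=\max\big\{\deg_Qv,\ \deg_{gQ'}v\big\}\,,
\]
which lies between $2$ and $p+1$. Let $v$ be a vertex of the cycle of least weight, and let $d$ be the power of $2$ with $d\le w(v)<2d$. Then $v$ has degree less than $2d$ in both $Q$ and $gQ'$. Its two neighbours $u\neq u'$ on the cycle have weight at least $d$, so each of them has degree at least $d$ in $Q$ or in $gQ'$.

After interchanging $u$ and $u'$ if necessary, there is $j\in\{0,1,2\}$ such that the first $j$ ends of the wedge $\omega=(u,v,u')$ have degree at least $d$ in $Q$, and the last $2-j$ ends have degree at least $d$ in $gQ'$. Hence $\omega$ belongs to a list of $N_j(Q,d)$ wedges, and $g^{-1}\omega$ belongs to a list of $N_{2-j}(Q',d)$ wedges of the same type. Neither list depends on $g$.

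By transitivity, $g$ carries a given wedge to another given wedge of the same type with probability at most $p^{-4}$. There are two types, three values of $j$, and at most $\log_2(p+1)$ values of $d$. In each case Lemma~\ref{wedges} yields
\[
N_j(Q,d)\,N_{2-j}(Q',d)\ll m^2\delta^2=m^{29/11}\,.
\]
The union bound completes the proof.
\end{proof}

\begin{remark}
The argument needs the absence of large subfields. In the plane over $\mathbb F_{p^2}$, let $Q$ be the set of flags of the subplane over $\mathbb F_p$. Here $m=|Q|$ is of order $p^3$, which is the square root of the total number of flags up to a constant. For $d=p+1$ we have $N_2(Q,d)=mp$, of order $m^{44/33}$, whereas $m\delta^2/d$ is of order $m^{43/33}$. So Lemma~\ref{wedges} fails over these fields.
\end{remark}

\section{Parallel queries}

We now convert Theorem~\ref{cycles} into a lower bound for classical algorithms. The uniform probability measure on $\{-1,1\}^n$ is denoted by $\nu$.

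\begin{theorem}\label{main}
Let $\alpha<44/87$. There is $t\in\mathbb N$ such that, for every sufficiently large $n$, there are a probability measure $\mu$ on $\{-1,1\}^n$ and a quantum algorithm with one round of $t$ queries which satisfy the following, with $o(1)\to0$ as $n\to\infty$.
\begin{enumerate}
\item\label{quantum} The acceptance probability $a(x)$ equals $1$ on the support of $\mu$, and $\int a\,d\nu=o(1)$.
\item\label{classical} For every adaptive randomized algorithm making at most $n^\alpha$ queries, the probabilities of acceptance under $\mu$ and under $\nu$ differ by $o(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Define the partial function $f$ to be $1$ on the support of $\mu$, and $0$ on the set where $a(x)\le1/3$. The quantum algorithm computes $f$ with one-sided error. By (\ref{quantum}) and Markov's inequality, $\nu(f=0)=1-o(1)$. A randomized algorithm for $f$ therefore accepts with probability at least $2/3$ under $\mu$, and at most $1/3+o(1)$ under $\nu$. By (\ref{classical}), $R(f)>n^\alpha$ for large $n$. This gives \eqref{result}. The same bound applies to estimating $a(x)$ to within $1/4$, so the conjectured bound \eqref{conj} is false for $r=1$.
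\end{remark}

We begin with the construction. We may assume that $\alpha\ge1/2$. Because $\frac{29}{11}\cdot3\alpha<4$, we can fix $\eta>0$ such that $\lambda=\alpha(3+\eta)$ satisfies
\begin{equation}\label{parameters}
\frac{29}{11}\lambda+2\eta<4\,.
\end{equation}
Then $3/2<\lambda<44/29<8/5$ and $\eta<1/44$, so that also
\begin{equation}\label{parameters2}
3\lambda+3\eta<5\,.
\end{equation}
Put
\[
k=\lceil25/\eta\rceil\,,\qquad t=6k\,.
\]
Given $n$, let $p$ be the largest prime with $6kp^{3+\eta}\le n$, and put $K=\lceil p^\eta\rceil$. Then $kK|F|\le n$. By Bertrand's postulate $n\le6k(2p)^{3+\eta}$, and hence
\begin{equation}\label{budget}
m:=\lfloor n^\alpha\rfloor=O_\alpha(p^\lambda)\,.
\end{equation}
We index $kK|F|$ of the input bits by
\[
\mathcal I=[k]\times[K]\times F\,.
\]
So the input consists of tables $x_{c,i}\in\{-1,1\}^F$, with $c\in[k]$ and $i\in[K]$. The remaining bits will be independent and uniform under both measures. They play no role, and we omit them from the notation.

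The hidden collineations are drawn from a small family with three-wise independence, obtained from the usual polynomial construction \cite{Jo74}. Choose a prime $\ell$ with $|G|\le\ell\le2|G|$, and a map $\varphi:\mathbb F_\ell\to G$ whose fibres have at most two elements. Let $\mathcal H$ be the set of polynomials of degree at most $2$ over $\mathbb F_\ell$. For $h\in\mathcal H$ define
\[
g_i=g_i(h)=\varphi(h(i))\,,\qquad i\in[K]\,.
\]
We have
\begin{equation}\label{family}
|\mathcal H|=\ell^3\le8p^{24}\,.
\end{equation}
Since $K\le\ell$, the values of a uniformly chosen $h$ at any three distinct indices are independent and uniform in $\mathbb F_\ell$. Consequently, for $s\le3$ distinct indices $i_1,\dots,i_s$ and every $E\subseteq G^s$,
\begin{equation}\label{independent}
\mathbb P_h\big((g_{i_1},\dots,g_{i_s})\in E\big)\le 2^s\,\frac{|E|}{|G|^s}\,.
\end{equation}

For $h\in\mathcal H$, let $\mathcal C_h$ be the set of all inputs of the form
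\begin{equation}\label{code}
x_{c,i}(e)=y_c(g_i^{-1}e)\,\sigma_{c,i}(P)\,\sigma_{c,i}(L)\,,\qquad e=(P,L)\in F\,,
\end{equation}
with arbitrary $y_c\in\{-1,1\}^F$ and $\sigma_{c,i}\in\{-1,1\}^V$. This is a subgroup of $\{-1,1\}^{\mathcal I}$. Let $\mu_h$ be the uniform measure on $\mathcal C_h$, and let $\mu$ be the average of the measures $\mu_h$ over $h\in\mathcal H$.

\begin{proof}[Proof of Theorem~\ref{main}--(\ref{quantum})]
Let $X$ be the Hilbert space with orthonormal basis $(\epsilon_{i,\tau})$, indexed by $i\in[K]$ and $\tau\in T$. Fix an order on the six flags of each hexagon. For each $c\in[k]$ we embed $X$ isometrically in $(\mathbb C^{n+1})^{\otimes6}$ by
\[
\epsilon_{i,\tau}\longmapsto\bigotimes_{e\in\tau}e_{(c,i,e)}\,.
\]
The operator $O_x^{\otimes6}$ multiplies this vector by $x_{c,i}^\tau$. We start from the uniform superposition of the basis vectors in each of the $k$ copies of $X$. One round of $6k$ queries then produces $\psi_1(x)\otimes\dots\otimes\psi_k(x)\in X^{\otimes k}$, where
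\[
\psi_c(x)=\frac1{\sqrt{K|T|}}\sum_{i\in[K]}\sum_{\tau\in T}x_{c,i}^\tau\,\epsilon_{i,\tau}\,.
\]
For $h\in\mathcal H$ put
\[
X_h=\spa\Big\{\sum_{i\in[K]}\epsilon_{i,g_i\tau}\ :\ \tau\in T\Big\}\,,
\]
a subspace of dimension $|T|$. The projection $\Pi$ in \eqref{accept} is taken to be the orthogonal projection onto the span of all the spaces $X_h^{\otimes k}$, $h\in\mathcal H$. Its rank is at most $|\mathcal H|\,|T|^k$.

Let $x\in\mathcal C_h$. Every vertex of a hexagon belongs to exactly two of its flags, so the signs $\sigma_{c,i}$ in \eqref{code} cancel, and
\[
x_{c,i}^{g_i\tau}=y_c^\tau\qquad\text{for all $c$, $i$ and $\tau$}\,.
\]
The right-hand side does not depend on $i$. Thus $\psi_c(x)\in X_h$ for every $c$, and $a(x)=1$.

Now let $x$ have law $\nu$. For fixed $c$, the monomials $x_{c,i}^\tau$ are distinct and hence orthonormal in $L_2(\nu)$. The mean of the rank-one projection onto $\psi_c(x)$ is therefore $(K|T|)^{-1}I$. The vectors $\psi_1(x),\dots,\psi_k(x)$ depend on disjoint sets of bits, so they are independent. Using \eqref{family} and $\eta k\ge25$, we obtain
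\[
\int a\,d\nu=\frac{\tr\Pi}{(K|T|)^k}\le\frac{|\mathcal H|}{K^k}\le\frac8p\,.\qedhere
\]
\end{proof}

For the second part we have to know which sets of coordinates can distinguish $\mu_h$ from $\nu$. Given $Q\subseteq\mathcal I$ and $h\in\mathcal H$, write
\[
Q_{c,i}=\{e\in F:(c,i,e)\in Q\}\,,\qquad Q^*_{c,i}=g_i^{-1}Q_{c,i}\,.
\]

\begin{lemma}\label{dichotomy}
Suppose that, under $\mu_h$, the restriction of $x$ to $Q$ is not uniformly distributed in $\{-1,1\}^Q$. Then, for some $c\in[k]$, at least one of the following holds.
\begin{enumerate}
\item[(a)] There are $i\ne j$ such that $Q^*_{c,i}\cap Q^*_{c,j}$ contains a cycle.
\item[(b)] There are distinct $i,j,j'$ and a wedge in $Q^*_{c,i}$ whose first edge belongs to $Q^*_{c,j}$ and whose second edge belongs to $Q^*_{c,j'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction is uniform on a subgroup of $\{-1,1\}^Q$, and by hypothesis this subgroup is proper. Hence there is a non-empty $W\subseteq Q$ with $x^W=1$ for all $x\in\mathcal C_h$.

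In \eqref{code}, let one value $\sigma_{c,i}(v)$ be $-1$ and all other signs be $1$. This shows that every vertex has even degree in $W_{c,i}$, and so also in $W^*_{c,i}$. Next let one value $y_c(e)$ be $-1$ and all other signs be $1$. This shows that every flag belongs to an even number of the sets $W^*_{c,1},\dots,W^*_{c,K}$.

Choose $c$ and $i$ with $W^*_{c,i}\ne\emptyset$. Since all its degrees are even, this graph contains a cycle. Each edge $e$ of the cycle also belongs to $W^*_{c,j(e)}$ for some $j(e)\ne i$. If $j(e)$ is constant along the cycle, then (a) holds. Otherwise it takes different values on two consecutive edges, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}--(\ref{classical})]
Fix $Q\subseteq\mathcal I$ with $|Q|\le m$, and choose $h$ uniformly in $\mathcal H$. By \eqref{budget}, $m\le p^{8/5}$ for large $n$.

Alternative (a) of Lemma~\ref{dichotomy} says that $Q_{c,i}\cap g_ig_j^{-1}Q_{c,j}$ contains a cycle. If $g_i$ and $g_j$ were independent and uniform in $G$, then $g_ig_j^{-1}$ would be uniform. Theorem~\ref{cycles} and \eqref{independent} therefore show that (a) occurs, for some $c,i,j$, with probability
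\[
\ll kK^2\,m^{29/11}\,p^{-4}\log p\,.
\]

Alternative (b) says that some wedge in $Q_{c,i}$ has its first edge in $g_ig_j^{-1}Q_{c,j}$ and its second edge in $g_ig_{j'}^{-1}Q_{c,j'}$. The graph $Q_{c,i}$ contains at most $2mp$ wedges. If $g_i,g_j,g_{j'}$ were independent and uniform, then so would be $g_ig_j^{-1}$ and $g_ig_{j'}^{-1}$. By transitivity on flags, a given wedge would then qualify with probability at most $(m/p^3)^2$. By \eqref{independent}, (b) occurs for some $c,i,j,j'$ with probability at most
\[
16\,kK^3m^3p^{-5}\,.
\]

Let $\varepsilon_n$ be the sum of these two bounds. It does not depend on $Q$. By \eqref{budget},
\[
\varepsilon_n=O_\alpha\big(p^{\frac{29}{11}\lambda+2\eta-4}\log p+p^{3\lambda+3\eta-5}\big)\,,
\]
and this tends to $0$ by \eqref{parameters} and \eqref{parameters2}. By Lemma~\ref{dichotomy}, the restriction of $\mu_h$ to $Q$ is uniform for all but a proportion $\varepsilon_n$ of the $h\in\mathcal H$. Hence every subcube $S$ obtained by fixing at most $m$ coordinates satisfies
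\begin{equation}\label{subcube}
\mu(S)\ge(1-\varepsilon_n)\,\nu(S)\,.
\end{equation}

The leaves of a deterministic decision tree of depth at most $m$ partition the cube into such subcubes. Summing \eqref{subcube} over the accepting leaves, and then over the rejecting leaves, shows that the probabilities of acceptance under $\mu$ and $\nu$ differ by at most $\varepsilon_n$. A randomized algorithm is an average of such trees, so the same bound holds for it.
\end{proof}

\subsection{Independent queries}

The six indices queried along a hexagon are strongly dependent. Some dependence is unavoidable: when the queried indices are essentially independent, the sampling estimator of \cite{AA18} gives the conjectured bound for one round. We include the short verification.

\begin{proposition}\label{product}
Write the initial vector in \eqref{accept} as
\[
\psi=\sum_{\mathbf j}e_{j_1}\otimes\dots\otimes e_{j_t}\otimes\phi_{\mathbf j}\,,\qquad\phi_{\mathbf j}\in H\,.
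\]
Suppose that $\Vert\phi_{\mathbf j}\Vert^2\le\Lambda\,\pi_{j_1}\cdots\pi_{j_t}$ for all $\mathbf j$, where $\pi$ is a probability vector on $\{0,\dots,n\}$. Then $O_{t,\Lambda,\varepsilon}(\sqrt n)$ classical queries suffice to estimate $a(x)$ to within $\varepsilon$, with probability at least $2/3$, for every $x$.
\end{proposition}

\begin{proof}
Discard the indices with $\pi_j=0$. Let $D\ge1$, $M=D\sqrt{n+1}$ and $q_j=\min\{1,M\pi_j\}$. Take independent variables $\xi_j^b$, $b\in[t]$, equal to $1/q_j$ with probability $q_j$ and to $0$ otherwise. They have mean $1$ and variance $v_j\le1/(M\pi_j)$. The random vector
\[
\widetilde\psi=\sum_{\mathbf j}\Big(\prod_{b=1}^t\xi^b_{j_b}x_{j_b}\Big)\,e_{j_1}\otimes\dots\otimes e_{j_t}\otimes\phi_{\mathbf j}
\]
can be formed with at most $tM$ queries on average, and its mean is $(O_x^{\otimes t}\otimes I)\psi$. The Hilbert--Schmidt norm of its covariance operator $\Sigma$ satisfies
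\begin{align*}
\Vert\Sigma\Vert_2^2
&=\sum_{\mathbf i,\mathbf j}\Vert\phi_{\mathbf i}\Vert^2\Vert\phi_{\mathbf j}\Vert^2
\Big(\sum_{\emptyset\ne U\subseteq[t]}\ \prod_{b\in U}v_{j_b}\mathbf 1_{i_b=j_b}\Big)^2\\
&\le2^t\Lambda^2\sum_{\emptyset\ne U\subseteq[t]}\Big(\sum_j\pi_j^2v_j^2\Big)^{|U|}\le\frac{4^t\Lambda^2}{D^2}\,.
\end{align*}
If $\widetilde\psi'$ is an independent copy of $\widetilde\psi$, then $\langle\Pi\widetilde\psi,\widetilde\psi'\rangle$ has mean $a(x)$ and variance at most $2\Vert\Sigma\Vert_2+\Vert\Sigma\Vert_2^2$. We choose $D$ so that this is at most $\varepsilon^2/6$, and abort if more than $12tM$ queries would be needed. By the inequalities of Chebyshev and Markov, the estimate fails with probability at most $1/3$.
\end{proof}

\begin{remark}
Theorem~\ref{main} refutes the conjecture through its case $r=1$. It does not decide whether \eqref{conj} holds for a given $r\ge2$. We do not claim that $44/87$ is the value of $\theta(1)$, and we do not know whether $\theta(1)=1$. The result concerns queries only, and we make no claim that the projection $\Pi$ can be implemented by a small circuit.
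\end{remark}

\end{document}
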